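\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The limits of topological irreversibility in feed-forward networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreversibility of a feed-forward network can be measured by the entropy of the path followed by a walker moving against the arrows. The largest value of this entropy was attributed to the linearly ordered graph, where it is of order $\log^2 n$ for $n$ nodes. Here we show that the true maximum is $2n/5+O(1)$ bits. We identify the unique extremal graph for every number of nodes and of maximal nodes, and find that it is sparse, with four inputs at almost every node. We then obtain the sharp bound for every budget of links. The largest entropy rate is a concave polygonal function of the link density with exactly ten vertices, each realized by a periodic network. The largest average entropy follows in explicit form, and is reached by networks that run through these periodic structures in order of decreasing density.
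\end{abstract}

\maketitle

\section{Introduction}

When several causes converge on one effect, the effect no longer tells us how it was produced. This happens when two computations give the same output, when tributaries merge, or when lineages exchange genes. All these processes can be drawn as directed acyclic graphs (DAGs), and it is natural to ask how much of their history the graph can hide.

Corominas-Murtra, Rodr\'iguez-Caso, Go\~ni and Sol\'e made the question quantitative \cite{CM2010}. Inspired by logical reversibility \cite{Landauer,Bennett}, they assigned to each node the entropy of a random path traced back from it, and defined the entropy $H({\cal G})$ of a DAG as the average over nodes. The same path entropy was later used to measure hierarchy \cite{CM2011} and to classify real networks \cite{CM2013}. Its minimum is zero and is reached by trees. For the maximum, Ref.~\cite{CM2010} proposed the linearly ordered graph with two maximal nodes, arguing that the removal of links always lowers the uncertainty. This monotonicity fails. A long link adds one option to the walker, but it also lets the walker skip many later choices.

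In this paper we solve the extremal problem, first with a free number of links and then under any budget of links. The maximum turns out to grow linearly with the size of the graph, instead of as a squared logarithm. The extremal graphs are found exactly in the first case. In the second, the bounds are sharp up to an additive constant for the entropy of a node, and up to an additive logarithm for $H({\cal G})$.

The closest earlier problem is to maximize the \emph{number} of paths in a DAG, studied by Golumbic and Perl \cite{GP,Perl} and, for cubic graphs, by Cl\'ement and Guyer \cite{CG}. The idea of arranging an extremal graph along a Hamiltonian path comes from that literature. Counting paths bounds the entropy from above, but not sharply, since a walker making uniform choices does not select paths uniformly \cite{Burda}. With free links, counting gives one bit per node, whereas the truth is $4/5$. With two links per node it cannot give less than the logarithm of the golden ratio, $0.694$, whereas the truth is $2/3$. We are not aware of an earlier sharp bound for the entropy itself.

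Section \ref{Background} collects the definitions. Section \ref{Free} finds the most entropic graphs. Section \ref{Budget} derives the relation between entropy and number of links, and section \ref{Discussion} discusses the consequences.

\section{Theoretical Background}
\label{Background}

Logarithms are in base $2$, and $(x)_+=\max\{x,0\}$. All decimals are roundings of explicit expressions.

\subsection{Directed graphs and windows}

Let ${\cal G}(V,E)$ be a DAG with $n$ nodes and no multiple links. The \emph{parents} of a node are the nodes that send a link to it, and a node without parents is \emph{maximal}. There are $m$ maximal nodes, labeled $v_{1-m},\dots,v_0$, and $N=n-m\geq1$ other nodes, labeled $v_1,\dots,v_N$ so that every link increases the index. We write $k_t$ for the in-degree of $v_t$, and
\begin{equation}
e_t=k_1+\dots+k_t,\qquad d=|E|/N\geq 1 .
\end{equation}
We call $d$ the \emph{link density}.

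We say that ${\cal G}$ is a \emph{window graph} if, for every $t\geq1$, the parents of $v_t$ are $v_{t-1},\dots,v_{t-k_t}$. Such a graph is determined by $m$ and its in-degrees. The linear ordering of \cite{CM2010} is the window graph with $k_t=m+t-1$. Our upper bounds do not require connectivity, and the graphs that attain them are connected.

\subsection{Uncertainty}

A walker starts at $v$ and moves repeatedly to a uniformly chosen parent until it reaches a maximal node. Let $h(v)$ be the Shannon entropy of its path. The entropy of the graph is \cite{CM2010}
\begin{equation}
H({\cal G})=\frac1N\sum_{t=1}^N h(v_t).
\end{equation}
Maximal nodes have $h=0$. For the others, the chain rule gives the usual equation for the entropy of Markov trajectories \cite{EC},
\begin{equation}
h(v_t)=\log k_t+\frac1{k_t}\sum_{u\to v_t}h(u).
\label{rec}
\end{equation}
Throughout the paper we use
\begin{gather}
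f(k)=k\log k,\qquad g(k)=\frac{k(k+1)}2,\nonumber\\
\alpha_k=\frac{f(k+1)-f(k)}{k+1},\quad \beta_k=\alpha_kg(k)-f(k).
\end{gather}
The number $\alpha_k$ is the entropy of a coin with bias $1/(k+1)$, so it decreases strictly with $k\geq1$. Its first values are $1$, $0.918$, $0.811$, $0.722$, $0.650$ and $0.592$. We also need
\begin{equation}
\log k\leq \tfrac25(k+1),
\label{four}
\end{equation}
with equality only at $k=4$. This is checked directly for $k\leq4$, and beyond $4$ the left side has the smaller slope.

In the linear ordering, eq.~(\ref{rec}) gives $h(v_1)=\log m$ and $h(v_{t+1})-h(v_t)=\alpha_{m+t-1}$. Since $\alpha_k=O(k^{-1}\log(k+1))$, its entropy is $O(\log^2n)$ for every $m$. It already fails to be extremal for $n=6$ and $m=2$. There, deleting the two links from the maximal nodes to the last node raises the entropy of that node from $3.452$ to $3.468$, and changes no other.

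\section{Maximum uncertainty}
\label{Free}

We first fix $m$ and then optimize over it. The first step has the following answer.

\emph{For all $n>m\geq1$ there is, up to isomorphism, exactly one DAG that maximizes $H({\cal G})$. It is the window graph whose in-degrees are the first $N$ terms of}
\begin{equation}
\begin{array}{ll}
m=1: & 1,2,3,4,3,3,4,4,\dots\\
m=2: & 2,3,4,3,3,4,4,\dots\\
m=3: & 3,4,5,3,4,4,\dots\\
m=4: & 4,5,6,3,4,4,3,4,4,\dots\\
5\leq m\leq9: & m,m+1,2,3,4,4,3,4,4,\dots\\
m\geq10: & m,m+1,2,3,4,3,3,4,4,\dots
\end{array}
\label{seq}
\end{equation}
\emph{where all the remaining terms equal $4$. This graph also maximizes $\max_vh(v)$.}

\subsection{Reduction to a recursion}

Put $h^*_t=0$ for $t\leq0$ and, for $t\geq1$,
\begin{equation}
h^*_t=\max_{1\leq k\leq m+t-1}F_k(t),\quad
F_k(t)=\log k+\frac1k\sum_{i=1}^kh^*_{t-i}.
\label{opt}
\end{equation}
This sequence is non-decreasing, because $F_1(t)=h^*_{t-1}$. Hence the $k$ largest values before time $t$ are the last $k$. By eq.~(\ref{rec}) and induction, every DAG satisfies
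\begin{equation}
h(v_t)\leq F_{k_t}(t)\leq h^*_t .
\label{dom}
\end{equation}
The window graph that uses an optimal $k$ at each step attains all these bounds at once. It remains to find the optimal $k$.

\subsection{The explicit form of the optimal graph}

Let $\delta_t=h^*_t-h^*_{t-1}$ and $u_k(t)=F_k(t)-h^*_{t-1}$, so that $\delta_t=\max_ku_k(t)$. We have $u_1=0$ and
\begin{align}
u_2(t)&=1-\tfrac12\delta_{t-1},\nonumber\\
u_3(t)&=\log3-\tfrac13(2\delta_{t-1}+\delta_{t-2}),\label{us}\\
u_4(t)&=2-\tfrac14(3\delta_{t-1}+2\delta_{t-2}+\delta_{t-3}).\nonumber
\end{align}
For $t\geq2$, the definition of $F$ gives
\[
F_{k+1}(t)=\alpha_k+\frac{h^*_{t-1}+kF_k(t-1)}{k+1}.
\]
Therefore
\begin{equation}
u_{k+1}(t)\leq\alpha_k,
\label{ualpha}
\end{equation}
with equality exactly when $k$ is optimal at time $t-1$.

If $m=1$, then $h^*_1=0$ and $v_1$ acts as a second maximal node. This is the case $m=2$ delayed by one step, so we assume $m\geq2$.

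\subsubsection{The first three nodes}

Clearly $k_1=m$. For $t\geq2$ and $k\geq t-1$, the function $F_k(t)$ has the form $\log k+S/k$ with $S$ fixed. Its derivative can only change sign from negative to positive, so its maximum over this range lies at an endpoint.

For $t=2$ this gives $k_2=m+1$ and $\delta_2=\alpha_m$. For $t=3$ we must compare $u_2=1-\alpha_m/2$ with $u_{m+2}=\alpha_{m+1}$. For $m=2,3,4$ these pairs are $(0.541,0.811)$, $(0.594,0.722)$ and $(0.639,0.650)$, so $k_3=m+2$. For $m\geq5$ we have $u_2>0.67>\alpha_6\geq u_{m+2}$, so $k_3=2$. In all cases $\delta_3\geq0.65$.

\subsubsection{The remaining nodes}

Whenever $\delta_{t-1}\geq0.65$, eqs.~(\ref{us}) and (\ref{ualpha}) give $u_k(t)\leq\alpha_4$ for all $k\notin\{3,4\}$. So if $\max\{u_3,u_4\}>\alpha_4$, only $k=3$ and $k=4$ compete. Table \ref{trans} lists both values for $4\leq t\leq8$, and the larger one always exceeds $\alpha_4$. The table agrees with (\ref{seq}).

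\begin{table*}
\caption{The pairs $(u_3(t),u_4(t))$ obtained from eqs.~(\ref{us}) and (\ref{ualpha}), with $z=\alpha_m$. The larger entry, in bold, is $\delta_t$. The last two rows separate at $t=6$, where $u_4>u_3$ if and only if $z>0.4449\ldots$; note that $\alpha_9=0.469$ and $\alpha_{10}=0.439$.}
\label{trans}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$m$ & $t=4$ & $t=5$ & $t=6$ & $t=7$ & $t=8$\\ \hline
$2$ & $\mathbf{.738},\ .682$ & $\mathbf{.823},\ .811$ & $.791,\ \mathbf{.811}$ & $.770,\ \mathbf{.796}$ & $.784,\ \mathbf{.792}$\\
$3$ & $\mathbf{.833},\ .657$ & $.789,\ \mathbf{.811}$ & $.766,\ \mathbf{.794}$ & $.785,\ \mathbf{.790}$ & $.793,\ \mathbf{.807}$\\
$4$ & $\mathbf{.911},\ .652$ & $.761,\ \mathbf{.811}$ & $.740,\ \mathbf{.774}$ & $\mathbf{.799},\ .786$ & $.795,\ \mathbf{.811}$\\
$5$--$9$ & $\mathbf{.918},\ \leq\alpha_3$ & $.639+\frac z6,\ \mathbf{.811}$ & $.738,\ \mathbf{.682+\frac z8}$ & $\mathbf{.860-\frac z{12}},\ .853-\frac{3z}{32}$ & $.784+\frac z{72},\ \mathbf{.811}$\\
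$\geq10$ & $\mathbf{.918},\ \leq\alpha_3$ & $.639+\frac z6,\ \mathbf{.811}$ & $\mathbf{.738},\ .682+\frac z8$ & $\mathbf{.823},\ .811$ & $.791,\ \mathbf{.811}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

In every row, $k_8=4$ and $\delta_5,\dots,\delta_8$ lie in the interval
\[
I=(\alpha_4,\,4-2\log3)=(0.7219\ldots,\,0.8300\ldots).
\]
This situation reproduces itself. Suppose that $k_{t-1}=4$ and $\delta_{t-4},\dots,\delta_{t-1}\in I$. Then
\[
u_4(t)=F_4(t)-F_4(t-1)=\tfrac14(\delta_{t-1}+\dots+\delta_{t-4})\in I,
\]
and
\[
u_4(t)-u_3(t)=2-\log3-\frac{\delta_{t-1}+2\delta_{t-2}+3\delta_{t-3}}{12}>0.
\]
Hence $k_t=4$ and $\delta_t\in I$. This proves that (\ref{seq}) lists the optimal in-degrees, and that each is unique.

Finally, a graph that maximizes $H$ must give equality in (\ref{dom}) for all $t$. Each $v_t$ then has the in-degree in (\ref{seq}), and its parents carry the $k_t$ largest earlier entropies. Ties occur only among nodes of entropy zero, and each window in (\ref{seq}) contains either all or none of those that precede $v_t$. The graph is therefore unique.

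\subsection{The absolute maximum}

\emph{Among all DAGs with $n$ nodes, the unique maximizer of $H({\cal G})$ is the star with $m=n-1$ if $2\leq n\leq5$, and the graph (\ref{seq}) with $m=3$ if $n\geq6$. The maximum is}
\begin{equation}
H_{\max}(n)=\frac{2n}5+\frac{33}{40}\log3+\frac{13}{30}\log5-\frac{59}{25}+O\!\left(\frac1n\right),
\label{Hmax}
\end{equation}
\emph{that is, $0.4\,n-0.0462\ldots+O(1/n)$ bits.}

To see this, put $\eta_t=h^*_t-\frac45t$ and let $\bar\eta$ be the mean of $\eta_1,\dots,\eta_N$. The optimal graph with $m$ maximal nodes has
\[
H=\tfrac25(n+1)+J_m,\qquad J_m=\bar\eta-\tfrac25m .
\]
If no parent of $v_t$ is maximal, eq.~(\ref{four}) shows that $\eta_t$ is at most the mean of $\eta$ over its parents, with equality when $k_t=4$. A few initial values thus control the whole sequence.

For $m=3$, the values $\eta_1,\dots,\eta_7$ are $0.785$, $0.796$, $0.718$, $0.751$, $0.763$, $0.757$ and $0.7474$. Each later value is the mean of the previous four. So $\bar\eta>0.747$ and $J_3>-0.453$ for every $N$.

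For $m=2$, the first three values are $0.200$, $0.318$ and $0.3296$, so $J_2<-0.47$. For $m=1$ the sequence is delayed and all $\eta_t$ are negative, with $\eta_t<-0.47$, so $J_1<-0.87$. For $m\geq5$ we have $\eta_2<\eta_1=\log m-\frac45$, and no later node has a maximal parent. Hence $J_m\leq\log m-\frac45-\frac25m<-0.47$.

For $m=4$, the first five values are $1.200$, $1.122$, $0.972$, $1.083$ and $1.094$, and no later node has $v_1$ as a parent. So $J_4<-0.47$ whenever $N\geq3$.

This settles $n=4$ and all $n\geq7$. For $n=5$, the choices $m=3$ and $m=4$ give $H=1.991$ and $2$. For $n=6$ they give $2.366$ and $2.361$. For $n=3$, the choices $m=1$ and $m=2$ give $1/2$ and $1$, and $n=2$ is trivial.

It remains to evaluate the maximum. For $m=3$,
\begin{gather*}
h^*_1=\log3,\qquad h^*_2=2+\tfrac14\log3,\\
h^*_3=\tfrac25+\tfrac14\log3+\log5,\quad
h^*_4=\tfrac45+\tfrac32\log3+\tfrac13\log5 .
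\end{gather*}
From $t=4$ on, the averaging recursion conserves $4\eta_t+3\eta_{t-1}+2\eta_{t-2}+\eta_{t-3}$. Apart from the simple root $1$, the roots of $4z^4=z^3+z^2+z+1$ lie inside the unit circle. Thus $\eta_t$ converges geometrically to
\[
\frac{4\eta_4+3\eta_3+2\eta_2+\eta_1}{10}=\frac{33}{40}\log3+\frac{13}{30}\log5-\frac{39}{25},
\]
and eq.~(\ref{Hmax}) follows.

\section{Maximum uncertainty for a given number of links}
\label{Budget}

Trees have $d=1$ and no entropy, while the graphs just found have $d\approx4$. We now determine what lies between them. The greedy argument no longer suffices, because a link spent at one node is unavailable to the others.

\subsection{Ten periodic structures}

For $W=1,\dots,10$, write $W=g(K)+j$ with $0\leq j\leq K$. Let $P_W$ be a sequence of in-degrees of period $K+1$, with $j$ terms equal to $K+1$ in each period and the rest equal to $K$. Define
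\begin{equation}
d_W=\frac K2+\frac W{K+1},\qquad r_W=\alpha_K-\frac{\beta_K}W .
\label{vert}
\end{equation}
The first number is the mean in-degree of $P_W$. For $W\leq9$, both formulas remain valid with $W+1$ in place of $W$ and the same $K$. So the segment from $(d_W,r_W)$ to $(d_{W+1},r_{W+1})$ has width and slope
\[
\Delta_W=\frac1{K+1},\qquad\sigma_W=\frac{(K+1)\beta_K}{W(W+1)} .
\]
Here $\beta_1=1$, $\beta_2=3\log3-4$ and $\beta_3=12-\frac{15}2\log3$. We set $\sigma_{10}=0$. The slopes decrease (table \ref{ten}), so the concave, non-decreasing function
\begin{equation}
r(d)=\min_{1\leq W\leq10}\ell_W(d),\quad \ell_W(d)=r_W+\sigma_W(d-d_W),
\end{equation}
is the polygon through these ten points, continued by $r=4/5$ for $d\geq4$.

\begin{table}
\caption{The vertices of the polygon $r(d)$.}
\label{ten}
\begin{ruledtabular}
\begin{tabular}{rlccc}
$W$ & $P_W$ & $d_W$ & $r_W$ & $\sigma_W$\\ \hline
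1 & $1$ & $1$ & $0$ & $1$\\
2 & $1,2$ & $3/2$ & $1/2$ & $1/3$\\
3 & $2$ & $2$ & $2/3$ & $0.1887$\\
4 & $2,2,3$ & $7/3$ & $0.7296$ & $0.1132$\\
5 & $2,3,3$ & $8/3$ & $0.7673$ & $0.0755$\\
6 & $3$ & $3$ & $0.7925$ & $0.0107$\\
7 & $3,3,3,4$ & $13/4$ & $0.7952$ & $0.0081$\\
8 & $3,3,4,4$ & $7/2$ & $0.7972$ & $0.0063$\\
9 & $3,4,4,4$ & $15/4$ & $0.7987$ & $0.0050$\\
10 & $4$ & $4$ & $4/5$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The central result of this section is the following. \emph{In every DAG, every node satisfies}
\begin{equation}
h(v)\leq\log m+N\,r(d).
\label{main}
\end{equation}
\emph{Conversely, for all $N$ and $d\geq1$, some DAG with $m=1$ and at most $dN$ links has $h(v_N)\geq Nr(d)-O(1)$, with an absolute constant.}

We begin with the converse. In a window graph that follows $P_W$, the parents of every node include exactly $j$ nodes of in-degree $K+1$. Let
\[
y_t=r_Wt+\frac{\beta_K}W(k_t-K).
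\]
For $k=k_t\in\{K,K+1\}$ we have $k(k-K)-j=g(k)-W$, and therefore
\begin{align*}
ky_t-\sum_{i=1}^ky_{t-i}&=r_Wg(k)+\frac{\beta_K}W\,[g(k)-W]\\
&=\alpha_Kg(k)-\beta_K=f(k).
\end{align*}
So $y_t$ solves eq.~(\ref{rec}). The difference between two solutions is, at each node, an average of at most four preceding differences, and hence stays within its initial range.

Now take a window graph with $m=1$ that starts with three nodes of in-degree $1$ and continues with at most ten blocks, each following one of the patterns. Applying the previous observation block by block gives
\begin{equation}
h(v_t)=\sum_{s\leq t}r_{W(s)}+O(1),
\label{blocks}
\end{equation}
where $P_{W(s)}$ is the pattern in force at $v_s$. For $d_W\leq d\leq d_{W+1}$, use blocks $P_{W+1}$ and $P_W$ in the proportions that give density $d$. Round their lengths down to whole periods, and then truncate or pad with nodes of in-degree $1$. For $d\geq4$, use $P_{10}$ alone. This proves the converse.

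The index $W$ is the number of links that cross each gap between consecutive nodes. If these links are grouped into piles according to the node they enter, moving the gap one step back is a move of Bulgarian solitaire with $W$ cards. The patterns $P_W$ correspond to the cycles of that game, classified by Brandt \cite{Brandt}. We shall not need this fact.

\subsection{Reduction to a single maximal node}

We show that it is enough to prove (\ref{main}) for the last node of a window graph with $m=1$. Given any DAG, put $\tilde h_0=0$ and
\[
\tilde h_t=\max_{1\leq k\leq\min\{k_t,t\}}\Big[\log k+\frac1k\sum_{i=1}^k\tilde h_{t-i}\Big].
\]
This sequence is non-decreasing. It lists the entropies of a window graph with one maximal node and at most $|E|$ links. Since $r$ is non-decreasing, it suffices to show that
\begin{equation}
h(v_t)\leq\log m+\tilde h_t .
\label{red}
\end{equation}

We use induction on $t$. If $k_t\leq t$, the argument that gave (\ref{dom}) applies. Otherwise $k=k_t=t-1+s$ with $2\leq s\leq m$. The function $(t+c)\log(1+c/t)$ decreases with $t$. Taking $c=s-1$ and comparing with $t=1$ gives $k\log(k/t)\leq s\log s\leq s\log m$. Thus
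\begin{align*}
h(v_t)&\leq\log t+\frac sk\log m+\frac1k\sum_{i=1}^{t-1}(\log m+\tilde h_i)\\
&\leq\log m+\log t+\frac1t\sum_{i=0}^{t-1}\tilde h_i\leq\log m+\tilde h_t ,
\end{align*}
which proves (\ref{red}).

In the next three subsections ${\cal G}$ is a window graph with $m=1$, and $h_t=h(v_t)$. We must prove that $h_N\leq N\ell_W(d)$ for each $W$.

\subsection{Flows and cuts}

Start the walker at $v_N$ and let $\phi_t$ be the probability that it visits $v_t$. Each link entering $v_t$ is used with probability $x_t=\phi_t/k_t$, which we call its \emph{flow}. Iterating eq.~(\ref{rec}) gives the decomposition found in \cite{CM2010},
\begin{equation}
h_N=\sum_{t=1}^N\phi_t\log k_t=\sum_{t=1}^Nx_tf(k_t).
\label{flow}
\end{equation}
For $1\leq t\leq N$, let the \emph{cut} $C_t$ be the set of links $\langle v_i,v_s\rangle$ with $i<t\leq s$. The walker crosses each cut exactly once, so the flows in a cut add up to $1$. The links entering $v_t$ have lengths $1,\dots,k_t$, so together they appear $g(k_t)$ times in the cuts. Hence
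\begin{equation}
\sum_tg(k_t)x_t=N.
\label{cuts}
\end{equation}

A second constraint comes from following the collision probability of the walker. Let $p^{(t)}_i$ be the probability that $v_{t-i}$ is the first visited node with index at most $t$. Writing $k=k_t$ and $x=x_t$, we have $p^{(t)}_0=kx$ and
\[
p^{(t-1)}_i=\begin{cases}p^{(t)}_{i+1}+x,& 0\leq i<k,\\ p^{(t)}_{i+1},& i\geq k.\end{cases}
\]
Starting from $p^{(N)}=(1,0,\dots)$, induction shows that each vector $p^{(t)}$ is non-increasing in $i$. So $S=p^{(t)}_1+\dots+p^{(t)}_k$ is at most $\min\{1-kx,\,k^2x\}$. In the Euclidean norm,
\begin{align*}
\frac{\|p^{(t-1)}\|^2-\|p^{(t)}\|^2}2&=xS-\frac{k(k-1)}2x^2\\
&\leq x-\max\{g(k)x^2,\;x-g(k)x^2\}.
\end{align*}
Both $p^{(N)}$ and $p^{(0)}$ have norm $1$. Summing over $t$, we obtain
\begin{equation}
\sum_tx_t\geq\sum_t\max\{g(k_t)x_t^2,\;x_t-g(k_t)x_t^2\}.
\label{coll}
\end{equation}

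\subsection{The sides $W=3,\dots,9$}

We shall write the gap $N\ell_W(d)-h_N$ as a sum over cuts, and show that no cut contributes a negative amount. Here $K\in\{2,3\}$. We abbreviate $\alpha=\alpha_K$, $\beta=\beta_K>0$ and
\[
a=\frac1{W+1},\quad b=\frac1W,\quad q(k)=\frac{(k-K)(k-K-1)}2 .
\]
Note that $b-a=ab$ and that $q\geq0$ on the integers.

\subsubsection{The cost of a link}

The function $\alpha g(k)-\beta-f(k)$ vanishes at $K$ and $K+1$. We write it as
\begin{equation}
\alpha g(k)-\beta-f(k)=\beta\kappa_kq(k),
\label{kappa}
\end{equation}
where the values of $\kappa_K$ and $\kappa_{K+1}$ are irrelevant. For other $k$, we have $\beta\kappa_k=\alpha-2f[K,K+1,k]$ in terms of the second divided difference of $f$. Since $f''$ decreases, $\kappa_k$ increases with $k$. Direct evaluation gives
\begin{equation}
\begin{array}{ll}
K=2:&\kappa_1=0.216,\quad\kappa_4=0.567,\quad\kappa_6=2/3;\\
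K=3:&\kappa_1=2.06 .
\end{array}
\label{kvals}
\end{equation}

By eq.~(\ref{vert}), $\ell_W(d)=\alpha-\beta[a+b-ab(K+1)(d-K/2)]$. Moreover, $g(k)-q(k)=(K+1)(k-K/2)$. Combining these with eqs.~(\ref{flow}), (\ref{cuts}) and (\ref{kappa}),
\begin{multline*}
\frac{N\ell_W(d)-h_N}\beta\\=\sum_t\big[x_t+\kappa q\,x_t-(a+b)g\,x_t+ab(g-q)\big],
\end{multline*}
where $\kappa$, $q$ and $g$ are evaluated at $k_t$. We bound the sum of the first terms by (\ref{coll}), keeping the maximum only when $k_t=1$. This gives
\begin{equation}
\frac{N\ell_W(d)-h_N}\beta\geq\sum_tg(k_t)\,c_{k_t}(x_t),
\label{gap}
\end{equation}
where, with $\xi=q(k)/g(k)$ and $k\geq2$,
\begin{align}
c_k(x)&=(x-a)(x-b)+\xi(\kappa_kx-ab)\nonumber\\
&=(1-\xi)(x-a)(x-b)\nonumber\\
&\qquad+\xi\,[x^2+(\kappa_k-a-b)x],\label{ck}
\end{align}
and
\begin{multline}
c_1(x)=x\max\{x,1-x\}+[q(1)\kappa_1-a-b]x\\+[1-q(1)]ab .
\label{c1}
\end{multline}
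Assign the \emph{cost} $c_{k_t}(x_t)$ to each link entering $v_t$. The right side of (\ref{gap}) is then the sum of the total costs of the $N$ cuts.

\subsubsection{A bound from integrality}

Define
\[
\tau(x)=\min\big\{x,\ \max\{a-x,\,x-b\}\big\}.
\]
The sum of $\tau$ over the flows of any cut is non-negative. Indeed, suppose that $\tau(x)<x$ for exactly $w$ of its links, and that these carry a total flow $y\leq1$. The other links contribute $1-y$. If $w\geq W+1$, the sum is at least $(wa-y)+(1-y)\geq0$. If $w\leq W$, it is at least $(y-wb)+(1-y)\geq0$. As $w$ is an integer, there is no other case.

A cut therefore has non-negative cost if all its links satisfy
\begin{equation}
c_k(x)\geq ab\,\tau(x).
\label{local}
\end{equation}
We check this inequality case by case, using the identities
\begin{equation}
\begin{aligned}
(x-a)(x-b)&=ab(a-x)+(x-a)^2\\&=ab(x-b)+(x-b)^2 .
\end{aligned}
\label{tang}
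\end{equation}

(i) Let $k\geq2$, so that $0\leq\xi\leq1$. By (\ref{tang}), $(x-a)(x-b)\geq ab\,\tau(x)$. If $\kappa_k\geq2b$, the square bracket in (\ref{ck}) is at least $(b-a)x\geq ab\,\tau(x)$. So (\ref{local}) holds if $\xi=0$ or $\kappa_k\geq2b$. By (\ref{kvals}), this covers all $k\geq2$ except $k=4,5$ when $W=3$.

(ii) In these two cases $ab=1/12$, $\xi\leq1/5$ and $\kappa_k>1/2$. For $z\in\{a,b\}$ we have $z\geq1/4$, and minimizing over $x$ gives
\[
(x-z)^2+\xi\Big(\frac x2-\frac1{12}\Big)\geq\xi\Big(\frac z2-\frac1{12}-\frac\xi{16}\Big)>0 .
\]
Together with (\ref{tang}), this yields (\ref{local}).

(iii) Let $k=1$ and $K=2$, so that $q(1)=1$. Since $\frac12+\kappa_1>\frac23\geq2b$, eq.~(\ref{c1}) gives $c_1(x)\geq(b-a)x\geq ab\,\tau(x)$.

(iv) Let $k=1$ and $K=3$, so that $q(1)=3$. Then $c_1(x)\geq5x-2ab$. If $x\geq ab/2$, this is at least $x$, and (\ref{local}) holds.

One possibility is left: $K=3$, $k_t=1$ and $x_t<ab/2$. The link entering $v_t$ belongs to $C_t$ only, and we treat this cut directly. Any other link of $C_t$ enters a node $v_s$ with $s>t$. That node has $k_s\geq2$ and has $v_t$ as a parent, so $x_s\leq\phi_t=x_t<ab/2$. For such a flow $x$, both $(x-a)(x-b)$ and the square bracket in (\ref{ck}) are at least $(2-a-b)x\geq x$. The cost of $C_t$ is thus at least $(1-x_t)+5x_t-2ab>0$.

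All cuts have non-negative cost, so (\ref{gap}) gives $h_N\leq N\ell_W(d)$.

\subsection{The sides $W=1$, $2$ and $10$}

For $W=10$, eqs.~(\ref{four}), (\ref{flow}) and (\ref{cuts}) give $h_N\leq\frac45N$. For $W=1$, eq.~(\ref{flow}) gives $h_N\leq\sum_t(k_t-1)=N(d-1)$.

For $W=2$ we have $\ell_2(d)=d/3$, so we must show that $h_N\leq|E|/3$. Put $B=e_t/3$ and $T_i=h_t+\dots+h_{t-i+1}$ for $1\leq i\leq t+1$. Let $\omega_1=0$, $\omega_2=2/3$ and $\omega_i=i-1$ for $i\geq3$. We prove by induction on $t$ that
\begin{equation}
T_i\leq iB-\omega_i,\qquad 2h_t+h_{t-1}\leq3B-1 .
\label{inv}
\end{equation}
These hold at $t=1$, where $h_0=h_1=0$ and $B=1/3$. Let $k=k_{t+1}$ and let primes denote values at time $t+1$, so that $B'=B+k/3$.

We have $\omega_k\geq f(k)-k^2/3$. This is checked directly for $k\leq5$, and beyond $5$ the slope of $\log k$ is less than $1/3$. Hence
\[
T'_1=h_{t+1}=\log k+T_k/k\leq B'.
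\]
For $i\geq2$ it follows that
\[
T'_i=h_{t+1}+T_{i-1}\leq iB'-\omega_{i-1}-(i-1)k/3 .
\]
This is the required bound, except when $i=3$ and $k=1$. In that case $h_{t+1}=h_t$, and $T'_3=2h_t+h_{t-1}\leq3B-1=3B'-2$.

Finally, consider $2h_{t+1}+h_t$. For $k=1$ it equals $3h_t\leq3B=3B'-1$. For $k=2$ it equals $2+2h_t+h_{t-1}\leq3B+1=3B'-1$. For $k\geq3$ it is at most $2B'+B\leq3B'-1$. This proves (\ref{inv}), and completes the proof of (\ref{main}).

\subsection{The overall entropy}

In the average $H({\cal G})$, entropy generated early is inherited by more nodes than entropy generated late. The best distribution of links is therefore not uniform. Define
\begin{equation}
{\cal H}(d)=\min_{\nu\geq0}\Big[\nu(d-1)+\sum_{W=1}^9\Delta_W\frac{(\sigma_W-\nu)_+^2}{2\sigma_W}\Big].
\label{calH}
\end{equation}
\emph{Every DAG satisfies}
\begin{equation}
H({\cal G})\leq N{\cal H}(d)+10\log n+\tfrac25 .
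\label{Hbound}
\end{equation}
\emph{Conversely, for all $N$ and $d\geq1$, some DAG with $m=1$ and at most $dN$ links has $H({\cal G})\geq N{\cal H}(d)-O(1)$.}

The function ${\cal H}$ is concave and piecewise quadratic. It equals $(d-1)(2-d)$ for $1\leq d\leq4/3$, is about $0.35$ at $d=2$, and equals $2/5$ for $d\geq4$.

To prove the bound, let $R_t=\max_{i\leq t}h(v_i)$ and fix $0\leq s<t$. Discard the nodes after $v_t$ and delete the links entering $v_1,\dots,v_s$. By eq.~(\ref{rec}), no entropy drops by more than $R_s$. Applying (\ref{main}) to the resulting graph gives, for every $W$,
\begin{equation}
R_t-R_s\leq\log n+(t-s)\,\ell_W\Big(\frac{e_t-e_s}{t-s}\Big).
\label{seg}
\end{equation}

Let $\hat e_t$ be the least concave majorant of $e_t$ on $0\leq t\leq N$. Its increments $\hat k_t=\hat e_t-\hat e_{t-1}$ are non-increasing, are at least $1$, and add up to $|E|$. Group the indices according to which of the ranges $[d_1,d_2),\dots,[d_{10},\infty)$ contains $\hat k_t$. This gives at most ten intervals, and $\hat e=e$ at their endpoints. Apply (\ref{seg}) with the corresponding $W$ on each interval up to time $t$. On the last, possibly incomplete, interval use $e_t\leq\hat e_t$. The result is
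\[
R_t\leq10\log n+\sum_{s\leq t}r(\hat k_s).
\]
Averaging over $t$, and writing $k(u)=\hat k_{\lceil Nu\rceil}$, we get
\[
H({\cal G})\leq10\log n+\tfrac25+N\int_0^1(1-u)\,r(k(u))\,du .
\]
For any $k\geq1$ we can write $r(k)=\sum_{W\leq9}\sigma_Wz_W$, with $0\leq z_W\leq\Delta_W$ and $\sum_Wz_W\leq k-1$. So for all $\nu\geq0$,
\[
(1-u)r(k)\leq\nu(k-1)+\sum_{W=1}^9\Delta_W\big((1-u)\sigma_W-\nu\big)_+ .
\]
Since $k(u)$ has integral $d$, integration gives (\ref{Hbound}).

For the converse, put $\theta_W=(1-\nu/\sigma_W)_+$ for $W\leq9$. The minimum in (\ref{calH}) is attained where $\sum_W\Delta_W\theta_W=\min\{d,4\}-1$, and there
\begin{equation}
{\cal H}(d)=\sum_{W=1}^9\Delta_W\sigma_W\Big(\theta_W-\frac{\theta_W^2}2\Big).
\label{param}
\end{equation}
Set $\theta_0=1$ and $\theta_{10}=0$. Concatenate blocks $P_{10},P_9,\dots,P_1$ in this order, giving $P_W$ a fraction $\theta_{W-1}-\theta_W$ of the nodes, with the same rounding as before. The number of links is at most $N(1+\sum_W\Delta_W\theta_W)\leq dN$. Since $r_{W+1}-r_W=\Delta_W\sigma_W$, averaging (\ref{blocks}) over $t$ gives $N$ times the right side of (\ref{param}), up to $O(1)$. This completes the proof.

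\section{Discussion}
\label{Discussion}

We have determined how irreversible a feed-forward network can be. The linear ordering has the most paths, but the walker crosses it in a few long jumps. The most entropic graph balances the $\log k$ bits gained in a step against the $(k+1)/2$ nodes that the step consumes on average, and this balance selects $k=4$. The expression for the entropy of the linear ordering in \cite{CM2010} remains correct, but it falls short of the maximum by a factor of order $n/\log^2n$.

The results also apply to the backward entropy of \cite{CM2011,CM2013}, which averages $h$ over the nodes without outgoing links. Our extremal graphs have only one such node. So $h^*_N$ is the exact maximum of that entropy for given $n$ and $m$, and (\ref{main}) is its sharp bound for a given budget of links. Reversing the arrows gives the corresponding statements for the forward entropy. These bounds provide a scale on which networks of different size and density can be compared.

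The polygon $r(d)$ shows how quickly a tree loses its reversibility when cross-links are added, as happens in horizontal gene transfer. Up to density $3/2$, each well-placed additional link can hide a full bit of history. The return then falls to a third of a bit, is about a hundredth of a bit or less beyond density $3$, and vanishes beyond density $4$.

Under a budget of links, we have found the maximum up to the stated additive errors, and not the exact optimizer for each individual number of links. That question remains open, as do the versions of the problem in which the depth is limited or the graph is required to be dense.

\end{document}
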